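# Irrelevance of Risk in Nonlinear Economies: A Sharp Bound and an Efficiency Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Palomino (2026) prove that, in an affine approximation of an Epstein-Zin economy, risk aversion and time-varying risk do not affect elasticities with respect to first moment states. I prove an irrelevance theorem for the nonlinear economy itself. With curvature κ, risk aversion γ, and shocks of small size σ, risk moves these elasticities by at most a constant times κγσ², whatever the dynamics of higher moments. In efficient economies the bound holds until κγσ² is of order one. Both the bound and this range are sharp. In distorted economies irrelevance can fail once γσ is of order one, however small the curvature. For models whose forward-looking conditions are all Euler equations, a finite algebraic test determines which of the two thresholds applies.

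## 1. Introduction

It is common to compute impulse responses from a model without risk and then use risk aversion to fit asset prices. Tallarini (2000) found that this works in a real business cycle model. Chen and Palomino (2026), hereafter CP, give a general explanation. Their Theorem 1 says that risk aversion and the parameters of time-varying risk do not enter elasticities with respect to "first moment states," such as capital and productivity.

That theorem concerns an approximation. The constraints are made affine, and so are the cumulant generating functions of the shocks. Shocks to first and higher moments are assumed independent. CP check the nonlinear model numerically and leave open how much nonlinearity the result can tolerate.

This paper addresses that question without either approximation and without independence. Higher moments and risk aversion may follow arbitrary processes, subject to bounds on their size.

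Theorem 1 gives existence and local uniqueness of the nonlinear equilibrium. It also shows that the elasticities lie within $C\kappa\gamma\sigma^2$ of their perfect foresight values. The constant does not depend on risk aversion or on the shock process. If the economy is efficient, the theorem holds for risk aversion up to order $1/(\kappa\sigma^2)$. An example attains the bound at every $\gamma\ge3$, so neither the rate nor the range can be improved. The theorem also covers normal shocks with standard deviation at most $\varsigma$. There the sharp threshold for risk aversion is $\varsigma^{-4/3}$.

**Where Irrelevance Ends.** Efficiency plays no part in the affine theorem, but it governs the nonlinear one. Theorem 2 considers smooth, determinate models in which every forward-looking condition is an Euler equation and some shock moves utility. It divides them into two classes by a test on first derivatives. In one class, irrelevance holds for all bounded shocks up to $\gamma$ of order $\sigma^{-2}$. In every model of the other class, it fails for some shock process at $\gamma$ of order $\sigma^{-1}$. An arbitrarily small tax on capital can move a growth model from the first class to the second.

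**Related Literature.** The closest results are those of CP and of Backus, Ferriere, and Zin (2015), both for log-linear approximations. Lopez, Lopez-Salido, and Vazquez-Grande (2022) give existence and uniqueness conditions for risk-adjusted linearizations.

For fixed risk aversion, a correction of order $\sigma^2$ to the slopes is familiar from perturbation methods. It is absent at second order (Schmitt-Grohé and Uribe 2004) and appears at third order (van Binsbergen et al. 2012). Jin and Judd (2002) justify such expansions for bounded shocks, and Anderson, Hansen, and Sargent (2012) develop them for risk-sensitive planners. The contribution here is a bound that is uniform over risk aversion and risk processes, together with its range of validity.

I borrow two devices. One is to solve for equilibrium in a space of bounded processes, as in Woodford (1986). The other is the scaling $\gamma\sim1/\sigma$ of Borovička and Hansen (2013), also used by Bhandari, Borovička, and Ho (2016). Self-fulfilling risk is known in particular models (Bacchetta, Tille, and van Wincoop 2012; Khorrami and Mendo 2022). I know of no earlier criterion like that of Theorem 2.

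Section 2 gives the intuition, and Section 3 presents a solvable dynamic model. Section 4 states the general theorems, and Section 5 concludes. Proofs are in the appendices.

## 2. Intuition from the Euler Equation

Let $v'$ be log utility next period and $w$ its certainty equivalent. An Epstein-Zin Euler equation can be written as $\tilde{\mathbb E}[e^{F}]=1$. Here $F$ is a log discounted return whose formula does not contain $\gamma$, and $\tilde{\mathbb E}$ weights states by $e^{(1-\gamma)(v'-w)}$. Let a dot denote the derivative with respect to a first moment state. Then

$$
0=\tilde{\mathbb E}[e^{F}\dot F]+(1-\gamma)\,\widetilde{\mathrm{Cov}}(e^{F},\dot v').
$$

In an affine solution the elasticities are not random. The covariance vanishes, and the equation reduces to $\dot F=0$. This is the CP theorem.

With curvature $\kappa$, the elasticity $\dot v'$ varies across future states by about $\kappa\sigma$, while $F$ varies by about $\sigma$. The covariance term then acts as a wedge of size $\kappa\gamma\sigma^2$ in the Euler equation.

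This calculation omits a feedback. Tomorrow's wedge depends on tomorrow's risk. If the wedge affects utility, it makes $\dot v'$ more variable, and today's covariance multiplies that variation by $\gamma\sigma$. The loop repeats in every period.

In an efficient economy the envelope theorem cuts the loop, because a small wedge has no first-order effect on utility. In a distorted economy the gain of the loop is proportional to $\gamma\sigma$ and can exceed one.

## 3. Irrelevance and Its Failure in a Dynamic Model

The first moment state $x_t=(x_{1t},x_{2t})$ follows $x_{t+1}=\phi x_t+(\epsilon_{t+1},0)$, with $0<\phi<1$. The household has a unit elasticity of intertemporal substitution (EIS), and

$$
v_t=(1-\beta)c_t+\beta w_t,\qquad
w_t=\frac{\log\mathbb E_te^{(1-\gamma)v_{t+1}}}{1-\gamma},\qquad
p_t=\log\tilde{\mathbb E}_te^{v_{t+1}} .
$$

Up to a constant, $p_t$ is the log price-consumption ratio of a claim paying $e^{c_{t+1}+v_{t+1}}$. Log consumption satisfies

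$$
(1-\beta)c_t=\bar v(x_t)-(\beta+d)\bar v(\phi x_t)+d\,p_t,\qquad
\bar v(x)=x_1+\kappa\sin x_1\sin x_2 ,
$$

where $\beta>0$, $d\ge0$, and $\beta+d<1$. With $d=0$ this is an endowment economy. With $d>0$ asset prices have an external effect on output. The model is affine when $\kappa=0$.

Under perfect foresight, $v_t=\bar v(x_t)$ and $w_t=p_t=\bar v(\phi x_t)$. All elasticities with respect to $x_2$ are then zero at $x=0$.

Risk varies over time as follows. The economy starts out *calm*. At each date $t<H$, a calm economy becomes *alert* next period with probability $\pi_t$. An alert economy receives one shock in the following period and is riskless from then on. An economy that is still calm at date $H$ is also riskless from then on. There are no other shocks.

This process meets CP's assumptions on shocks exactly. Take their higher moment state $h_t$ to be the indicator vector of this finite Markov chain. It is a vector autoregression, and all cumulant generating functions are linear in it. The shocks to $x$ and $h$ are conditionally independent, since at most one is random at any date.

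**Proposition 1.** *Let $\gamma\ge3$ and $\kappa,\sigma\in(0,1]$. In each case below there is exactly one equilibrium with $v_t-\bar v(x_t)$ bounded. The probabilities $\pi_t$ can be chosen, independently of $\kappa$, so that the following hold at $x_0=0$.*

1. *If $d=0$, $H=1$, and the shock is $\pm\sigma$ with equal probability, then $|\partial p_0/\partial x_{2}|\asymp\kappa\gamma\sigma^2$.*
2. *If $d=0$, $H=1$, and the shock is $N(0,\varsigma^2)$ with $\gamma\varsigma^2\le1$, then $|\partial p_0/\partial x_{2}|\asymp\kappa\gamma\varsigma^2(1+\gamma^2\varsigma^2)$.*
3. *If $d>0$, the shock is $\pm\sigma$ with equal probability, and $\gamma\sigma\ge\lambda_1$, then $|\partial v_0/\partial x_{2}|\gtrsim\kappa\sigma(2^H-1)$.*

*The threshold $\lambda_1$ and the implied constants depend only on $\beta$, $d$, and $\phi$.*

The proof is in Appendix A. Parts 1 and 2 match the upper bounds below. Part 3 shows that approximate linearity alone does not deliver approximate irrelevance. For any $\kappa>0$, a calm spell of length about $\log_2(1/\kappa\sigma)$ produces an elasticity of order one, in a unique equilibrium.

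## 4. The General Theorems

### 4.1 Model Structure

**Exogenous Processes.** First moment variables follow

$$
x_{t+1}=\mu+\Phi x_t+\epsilon_{t+1},\qquad \mathbb E_t\epsilon_{t+1}=0 .
$$

A *risk environment* consists of a filtration $(\mathcal F_t)$ with $\mathcal F_0$ trivial, adapted shocks $\epsilon_t$, and adapted risk aversion $\gamma_t$. It is held fixed when the initial first moment state changes. The filtration may contain any higher moment states, as well as sunspots. It need not be Markov.

**Equilibrium Conditions.** The endogenous vector $z_t$ includes log utility $v_t$ and its certainty equivalent $w_t$. The first moment state is $s_t=(z_{t-1},x_t)$. An equilibrium is an adapted process satisfying

$$
\mathcal R_t[F(z_{t+1},s_{t+1},s_t)]=0,\qquad t\ge0 . \tag{1}
$$

The function $F$ has as many rows as $z$, does not involve risk aversion, and has $F_0=v_{t+1}-w_t$. The operator $\mathcal R_t$ is

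$$
\mathcal R_{jt}[Y]=
\begin{cases}
(1-\gamma_t)^{-1}\log\mathbb E_te^{(1-\gamma_t)Y_0}, & j=0,\\[2pt]
\log\mathbb E_te^{(1-\gamma_t)Y_0+Y_j}-\log\mathbb E_te^{(1-\gamma_t)Y_0}, & j\in\mathcal E,\\[2pt]
\log\mathbb E_te^{Y_j}, & \text{otherwise},
\end{cases}
$$

with the usual limit at $\gamma_t=1$.

The rows in $\mathcal E$ are Euler equations. In CP's notation, $F_j=m^*_{t+1}+(1/\psi-1)(v_{t+1}-w_t)+r_{j,t+1}$. Here $\psi$ is the EIS, $r_j$ is a log return, and $m^*$ is the part of the log discount factor that is free of $\gamma$.

Each remaining row is *static* if it does not involve $z_{t+1}$ or $x_{t+1}$, and *unpriced* if it does. Resource constraints, laws of motion, and the utility aggregator are static. CP's approximate model is the case of affine $F$.

**The Risk Gap.** Let $Z(s)$ be the nonlinear perfect foresight rule, and let $T(s)=(Z(s),\mu+\Phi x)$. Thus $F(Z(T(s)),T(s),s)=0$. Define the *gap* $u_t=z_t-Z(s_t)$. Equation (1) becomes

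$$
\mathcal R_t[G(s_t,u_t,\epsilon_{t+1},u_{t+1})]=0,\qquad s_{t+1}=T(s_t)+(u_t,\epsilon_{t+1}), \tag{2}
$$

where $G(s,u,\epsilon,u')=F(Z(s')+u',s',s)$ and $s'=T(s)+(u,\epsilon)$. Note that $G(s,0,0,0)=0$. Irrelevance means that the gap does not depend on the initial state.

**Proposition 2.** *If $F$ and $Z$ are affine, then in every risk environment the set of equilibrium gaps is the same for all initial states.*

*Proof.* The function $G$ is affine and vanishes at every $(s,0,0,0)$, so it does not depend on $s$. ∎

This gives the CP conclusion with no assumption on the shocks. In their solution the gap is an affine function of $h_t$.

### 4.2 Curvature, Distortion, and the Size of Risk

Write $P(s)$, $B(s)$, and $Q(s)$ for the derivatives of $G$ with respect to $u$, $\epsilon$, and $u'$ at $(s,0,0,0)$. Let $\Pi=-P^{-1}Q$. Coordinate vectors are denoted $\mathbf e_j$, and $\mathbf e_v$ selects utility.

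**Assumption 1 (Smoothness and Determinacy).** There are a convex open set $S$, a radius $r>0$, and a set $S_\epsilon$ that is a ball around zero or the whole space, with these properties.

- $T(s)+(u,\epsilon)\in S$ whenever $s\in S$, $|u|<r$, and $\epsilon\in S_\epsilon$.
- On this domain, with $|u'|<r$, the function $G$ is $C^3$. Its first derivatives and $P^{-1}$ are bounded by $L$. Its second and third derivatives are bounded by $\kappa\le L$.
- $T$ is $C^1$, and in suitable norms $\|DT\|\le a_0$ and $\|\Pi\|\le b$ on $S$, where $b\max(1,a_0)<1$.

The *curvature* $\kappa$ is zero for affine models, and it need not be small. Unit roots in the states are allowed. Assumption 1 holds locally at any smooth steady state that satisfies the Blanchard and Kahn (1980) conditions (Lemma 4). It holds globally in Section 3.

**Distortion.** Define

$$
d_j(s)=-\mathbf e_v^\top P(s)^{-1}\mathbf e_j .
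$$

This is the effect on current utility of a one-time wedge in row $j$ under perfect foresight, as one sees by differentiating $G(s,u,0,0)=-\omega\mathbf e_j$ in $\omega$. If there are no unpriced rows, the *distortion* is

$$
\iota=\sup_{s\in S}\sum_{j\in\mathcal E}|d_j(s)| .
$$

If there are unpriced rows, set $\iota=1$. In Section 3, $\iota=d$.

Call the economy *efficient* if $\iota=0$. It suffices that there be no unpriced rows and that the perfect foresight path maximize $v_0$ among paths satisfying the non-Euler rows. The path with a wedge is one of those paths, so $d_j=0$ is a first-order condition. Frictionless endowment economies and planner's growth models, including CP's model with adjustment costs, are efficient.

**Assumption 2 (Size of Risk).** Let $M$ be the constant in Theorem 1. There are $\Gamma\ge1$ and $\sigma>0$ such that, at all dates, $|1-\gamma_t|\le\Gamma$, $\epsilon_{t+1}\in S_\epsilon$, and

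$$
\mathbb E_t\exp\{(M\Gamma+1/\sigma)(|\epsilon_{t+1}|-\sigma)^+\}\le2 . \tag{3}
$$

Three cases are useful.

- Shocks bounded by $\sigma$ satisfy (3) for every $\Gamma$.
- If $\mathbb E_te^{|\epsilon_{t+1}|/\varsigma}\le2$ and $2M\Gamma\varsigma\le1$, take $\sigma=2\varsigma$. This covers gamma shocks.
- For conditionally normal shocks with covariance at most $\varsigma^2I$, one can take $\sigma\asymp\varsigma(1+\Gamma\varsigma)$. Indeed, $\mathbb E_te^{\theta|\epsilon|}\le e^{C\theta^2\varsigma^2}$ for $\theta=M\Gamma+1/\varsigma$ and some $C\ge1$, so $\sigma=C\theta\varsigma^2$ works.

### 4.3 Nonlinear Irrelevance Theorem

Let $\|u\|_\infty$ be the essential supremum of $|u_t|$ over dates and states.

**Theorem 1.** *Under Assumption 1 there are positive constants $c_0,C,M$, $K\ge1$, and $a>1$, depending only on the dimensions, the norms, and $(L,r,a_0,b)$, with the following property. Suppose that a risk environment satisfies Assumption 2 and*

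$$
\sigma\le c_0,\qquad \kappa\Gamma\sigma^2\le c_0,\qquad \iota\,\Gamma\sigma\le c_0 . \tag{4}
$$

*Then from each initial state $s\in S$ there is exactly one equilibrium with $\|u\|_\infty\le K\sigma$. Its gap satisfies $\|u(s)\|_\infty\le C\Gamma\sigma^2$ and*

$$
|u_t(s)-u_t(s')|\le C\,\kappa\,\Gamma\sigma^2\,a^t\,|s-s'|\qquad\text{for all } s,s'\in S,\ t\ge0 . \tag{5}
$$

The proof is in Appendix B. At $t=0$, inequality (5) says that

$$
\Big\|\frac{\partial z_0}{\partial s}-DZ(s)\Big\|\le C\kappa\Gamma\sigma^2
$$

wherever the derivative exists, which is almost everywhere. The bound covers every quantity and price in $z$.

In an efficient economy the last condition in (4) is empty. With bounded shocks and fixed curvature, risk is then asymptotically irrelevant whenever $\Gamma=o(\sigma^{-2})$. With normal shocks the bound is $C\kappa\Gamma\varsigma^2(1+\Gamma^2\varsigma^2)$, which vanishes whenever $\Gamma=o(\varsigma^{-4/3})$.

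Parts 1 and 2 of Proposition 1 show that both bounds and both exponents are sharp. Part 3 shows that the last condition in (4) cannot be dropped.

### 4.4 A Necessary and Sufficient Condition

It remains to determine which models need that last condition. Fix a steady state $\bar s$ near which $F$ is $C^\infty$. Let $A_+,A_0,A_-$ be the derivatives of $F$ with respect to $z_{t+1},z_t,z_{t-1}$. Call a matrix stable if its eigenvalues lie inside the unit circle.

The steady state is *determinate* if $\Phi$ is stable and the equation $A_+Z_z^2+A_0Z_z+A_-=0$ has a stable solution for which $(A_+Z_z+A_0)^{-1}A_+$ exists and is stable. These are the Blanchard-Kahn conditions.

Suppose that there are no unpriced rows, and evaluate all matrices at $\bar s$. Restrict $B$ to the rows in $\{0\}\cup\mathcal E$, and $-QP^{-1}$ to those rows and columns. Write the results as

$$
B=\begin{pmatrix}B_0\\ B_E\end{pmatrix},\qquad
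N=\begin{pmatrix}d_0&d\\ \ell&N_E\end{pmatrix}.
$$

Here $d=(d_j)_{j\in\mathcal E}$, because $Q_0=\mathbf e_v^\top$. Say that distortions are *insulated from risk* if

$$
dN_E^k\,\ell=0\quad\text{and}\quad dN_E^kB_E=0,\qquad k=0,\dots,|\mathcal E|-1 . \tag{6}
$$

By the Cayley-Hamilton theorem, (6) then holds for all $k$. It says that neither shocks nor the certainty equivalent ever reach the combination of Euler equations that matters for welfare. Efficient economies satisfy it because $d=0$.

**Theorem 2.** *Let $\bar s$ be a determinate steady state of a model with no unpriced rows and $B_0\ne0$.*

1. *If (6) holds, there are constants $c_0,C,K,a$ such that the conclusions of Theorem 1 hold in every environment with $|\epsilon_t|\le\sigma$, $|1-\gamma_t|\le\Gamma$, and $1\le\Gamma\le c_0/\sigma^2$, for initial states within $\sigma$ of $\bar s$.*
2. *If (6) fails, fix any sufficiently large $\lambda$. For all small $\sigma$ there is a two-regime environment with $|\epsilon_t|\le\sigma$ and $\gamma=1+\lambda/\sigma$ in which elasticities are arbitrary. Precisely, for every row vector $k$ there is a smooth family of equilibria, indexed by $s$ near $\bar s$, with $\|u\|_\infty\le\sigma$ and $\partial v_0/\partial s=k$ at $\bar s$.*

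The proof is in Appendix C. Thus irrelevance survives every fixed value of $\gamma\sigma$, as $\sigma\to0$, if and only if distortions are insulated from risk. When it does, it survives up to $\gamma$ of order $\sigma^{-2}$.

Part 2 applies even to affine models. Their set of equilibrium gaps does not depend on the state, but it is a continuum, and the selection from it can. Proposition 1 shows that with curvature the failure can also occur in a unique equilibrium.

**Example (A Tax on Capital).** Let $C_t+K_{t+1}=\mathcal Y(K_t,x_t)$, and tax the gross return on capital at rate $\tau_K$, with a lump-sum rebate. Suppose that the steady state is determinate, with capital root $Z_{kk}$, and that productivity moves utility. A wedge in the Euler equation changes $K_1$ by some $\dot K_1\neq0$. It changes utility in proportion to

$$
\sum_{t\ge0}\beta^t\dot C_t=\frac{(\beta\mathcal Y_K-1)\dot K_1}{1-\beta Z_{kk}},\qquad\text{where }\ \beta\mathcal Y_K=\frac1{1-\tau_K}.
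$$

So $d\ne0$ exactly when $\tau_K\ne0$. Any nonzero tax therefore violates (6) if the discounted return responds to the shock on impact.

A distortion can nevertheless be insulated. With unit EIS, Cobb-Douglas production, and full depreciation, log consumption and the log return both move one for one with productivity, so $B_E=0$. Utility does not enter $F_E$, so $\ell=0$. Part 1 then applies despite the tax.

## 5. Conclusion

Irrelevance holds in nonlinear economies up to an error of order $\kappa\gamma\sigma^2$. Its range depends on whether wedges in the Euler equations have first-order effects on welfare that risk can reach. This adds distortions to CP's list of ways to break irrelevance.

The nonlinear results require smooth constraints and a uniform, small bound on the size of risk. They do not cover occasionally binding constraints or unbounded volatility. The thresholds are sharp as orders of magnitude and over all risk environments. I have not evaluated their constants for calibrated models.

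## Appendix A. Derivations for the Dynamic Model

*Proof of Proposition 1.* Once the economy is riskless, the supremum of $|v_t-\bar v(x_t)|$ is at most $\beta+d$ times itself, so it is zero. Backward induction then gives a unique equilibrium.

Let $x_0=(0,\theta)$, and let a dot denote $\partial/\partial\theta$ at zero. Before the shock $x_{1t}=0$, so $v_t=\beta w_t+dp_t$.

**Alert dates.** If the economy is alert at $t$, then $v_{t+1}=\epsilon+\kappa\sin\epsilon\,\sin(\phi^{t+1}\theta)$. Hence $v_t$ has a value $f<0$ at $\theta=0$ and a derivative $\phi^t\dot f$, where $f$ and $\dot f$ do not depend on $t$. For $\epsilon=\pm\sigma$,

$$
f(\sigma)=-\frac{\beta\log\cosh((\gamma-1)\sigma)}{\gamma-1}-d\log\frac{\cosh((\gamma-1)\sigma)}{\cosh((\gamma-2)\sigma)},\qquad
\dot f=\kappa\phi\sin\sigma\,f'(\sigma).
$$

Here $f'(\sigma)\le-\beta\tanh((\gamma-1)\sigma)$, with equality if $d=0$. For a normal shock and $d=0$,

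$$
f=-\tfrac12\beta(\gamma-1)\varsigma^2,\qquad
\dot f=\beta\kappa\phi\,\tilde{\mathbb E}\sin\epsilon=-\beta\kappa\phi\,e^{-\varsigma^2/2}\sin((\gamma-1)\varsigma^2).
$$

**Calm dates.** Let $y_t$ be utility when calm, so that $y_H=0$. Working backward at $\theta=0$, choose $\pi_t\in(0,1)$ so that $\tilde{\mathbb E}_t$ weights the two outcomes equally. By induction $w_t,p_t\in[f,0]$ and $y_t\in[(\beta+d)f,0]$. Put $\tau_t=\tanh((y_{t+1}-f)/2)$. Differentiation gives

$$
\dot w_t=\tfrac12(\dot y_{t+1}+\phi^{t+1}\dot f),\qquad
\dot p_t=\dot w_t-\tfrac12(\gamma-2)\tau_t(\dot y_{t+1}-\phi^{t+1}\dot f). \tag{7}
$$

**Parts 1 and 2.** For $H=1$, equation (7) gives

$$
\dot p_0=\tfrac12\phi\dot f\,\big[1+(\gamma-2)\tanh(|f|/2)\big].
$$

For the two-point shock let $m=\min(1,\gamma\sigma)$. Then $|f|\asymp\sigma m$ and $|\dot f|\asymp\kappa\sigma m$. Hence $|\dot p_0|\asymp\kappa\sigma m(1+\gamma\sigma m)\asymp\kappa\gamma\sigma^2$. For the normal shock, $|f|\asymp\gamma\varsigma^2$ and $|\dot f|\asymp\kappa\gamma\varsigma^2$, which gives part 2.

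**Part 3.** Let $\delta_t=\dot y_t/(\phi^t\dot f)-1$. Then $\delta_H=-1$, and (7) gives

$$
\delta_t=(\beta+d)\phi-1-g_t\delta_{t+1},\qquad g_t=\tfrac12\phi\,[d(\gamma-2)\tau_t-\beta-d].
$$

If $(\gamma-1)\sigma\ge2$, then $|f|\ge\beta\sigma/2$ and $|\dot f|\gtrsim\kappa\sigma$. Since $y_{t+1}-f\ge(1-\beta-d)|f|$, we have $\tau_t\gtrsim\sigma$. So $g_t\ge3$ once $\gamma\sigma$ is large enough. By induction, $|\delta_t|\ge3|\delta_{t+1}|-1\ge2|\delta_{t+1}|$. Therefore $|\dot y_0|\ge(2^H-1)|\dot f|$. ∎

## Appendix B. Proof of Theorem 1

The proof is a contraction argument in a norm that gives utility an extra weight proportional to $\Gamma\sigma$. Section B.1 bounds levels, Section B.2 bounds derivatives, and Section B.3 combines them.

Put $\lambda=\Gamma\sigma$, $\alpha=\kappa\Gamma\sigma^2$, and $\xi=|\epsilon_{t+1}|/\sigma$. Let $\mathcal U$ be the set of adapted processes with $\|u\|_\infty\le K\sigma$, where $\sigma\le1$ and $K\sigma<r$. Given $s_0$ and $u\in\mathcal U$, generate $s_t$ by the second equation in (2), and define

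$$
\mathcal T(u)_t=u_t-P(s_t)^{-1}\mathcal R_t[G(s_t,u_t,\epsilon_{t+1},u_{t+1})].
$$

Equilibria in $\mathcal U$ are exactly the fixed points of $\mathcal T$.

On $\mathcal U$ we have $|G_j|\le L'K\sigma(1+\xi)$, where $L'$ depends only on $L$ and the norms. Set $M=16L'K$. The constants $C$ and $O(\cdot)$ may depend on $K$, but $C_1$ does not. No constant depends on $\kappa$, $\iota$, or the environment.

### B.1 Preliminary Lemmas

Call an $\mathcal F_{t+1}$-measurable variable $H$ *admissible* if $|H|\le M\lambda(1+\xi)/8$. Let $\mathbb E^H[\,\cdot\,]=\mathbb E_t[e^H\,\cdot\,]/\mathbb E_te^H$.

**Lemma 1.** *If $H$ is admissible, then $\mathbb E^He^\xi\le13$. If $H'$ is also admissible, $|H-H'|\le\delta(1+\xi)$, and $|Y|\le1+\xi$, then $|\mathbb E^HY-\mathbb E^{H'}Y|\le C\delta$. In particular,*

$$
|\mathbb E^H\epsilon_{t+1}|\le\min(3\sigma,\ C\Gamma\sigma^2).
$$

*Proof.* Let $m=M\lambda$. Condition (3) reads $\mathbb E_te^{(m+1)(\xi-1)^+}\le2$. Jensen's inequality gives $\mathbb E_t\xi\le2$, and then $\mathbb E_te^H\ge e^{-3m/8}$. The density of $\mathbb E^H$ is therefore at most $e^{m(\xi+4)/8}$, which is at most $e^{m(\xi-1)}$ when $\xi\ge2$. Hence $\mathbb E^He^\xi\le e^2+2e<13$.

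The segment from $H$ to $H'$ consists of admissible variables. Along it, the derivative of the mean of $Y$ is the covariance of $Y$ with $H'-H$, which is $O(\delta)$. For the last claim, use $\mathbb E^H\xi\le\log13$ and compare with $H'=0$. ∎

Let $\tilde{\mathbb E}=\mathbb E^{(1-\gamma_t)G_0}$. By the fundamental theorem of calculus, $\mathcal R_{jt}[G]=\bar{\mathbb E}^jG_j$, where $\bar{\mathbb E}^j=\int_0^1\mathbb E^{H_j(\tau)}d\tau$ and

$$
H_j(\tau)=
\begin{cases}
\tau(1-\gamma_t)G_0,& j=0,\\
(1-\gamma_t)G_0+\tau G_j,& j\in\mathcal E,\\
\tau G_j,&\text{otherwise}.
\end{cases}
$$

These variables are all admissible, by the choice of $M$. Write $\mathbb E^j=\mathbb E^{H_j(1)}$, so that row 0 has the measure $\tilde{\mathbb E}$.

The static rows of $Q$ and $B$ vanish, and $|d_j|\le C\iota$ for every other row $j\ne0$. Since $Q_0=\mathbf e_v^\top$ and $\mathbf e_v^\top\Pi=\sum_jd_jQ_j$,

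$$
\mathbf e_v^\top\Pi=d_0\mathbf e_v^\top+O(\iota),\qquad |d_0|\le b+C\iota . \tag{8}
$$

**Lemma 2.** *For $u\in\mathcal U$, let $Y=Qu_{t+1}+B\epsilon_{t+1}$, with matrices evaluated at $s_t$. Then*

$$
\mathcal T(u)_t=-P^{-1}(\bar{\mathbb E}^jY_j)_j+O(\sigma^2), \tag{9}
$$

$$
\|\mathcal Tu\|_\infty\le b\|u\|_\infty+C\Gamma\sigma^2 . \tag{10}
$$

*If there are no unpriced rows, then also*

$$
\|\mathcal Tu\|_\infty\le b\|u\|_\infty+C_1(\|u_v\|_\infty+\sigma)+C\sigma^2, \tag{11}
$$

$$
\|(\mathcal Tu)_v\|_\infty\le b\|u_v\|_\infty+C_1\sigma+C(\iota+\sigma)\sigma . \tag{12}
$$

*Proof.* Taylor's theorem gives $G=Pu_t+Y+O(\sigma^2(1+\xi)^2)$, so Lemma 1 gives (9). It also gives $\bar{\mathbb E}^jY_j=\mathbb E_tY_j+O(\Gamma\sigma^2)$. This proves (10), because $\mathbb E_t\epsilon_{t+1}=0$.

With no unpriced rows, Lemma 1 gives $\bar{\mathbb E}^jY_j=\tilde{\mathbb E}Y_j+O(\sigma^2)$ for $j\neq0$. Hence

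$$
\mathcal T(u)_t=\Pi\tilde{\mathbb E}u_{t+1}-P^{-1}\big[B\tilde{\mathbb E}\epsilon_{t+1}+\mathbf e_0(\bar{\mathbb E}^0-\tilde{\mathbb E})Y_0\big]+O(\sigma^2).
$$

Now $Y_0=u_{v,t+1}+B_0\epsilon_{t+1}$, and every tilted mean of the shock is at most $3\sigma$. This proves (11). Finally, the utility row of (9) is $\sum_jd_j\bar{\mathbb E}^jY_j+O(\sigma^2)$, so (8) gives (12). ∎

### B.2 Characterization of the Elasticities

Fix $a>\max(1,a_0)$ with $ab<1$, and let $\|y\|_a=\sup_ta^{-t}\operatorname{ess\,sup}|y_t|$.

Take two pairs $(s_0^0,u^0)$ and $(s_0^1,u^1)$ in $S\times\mathcal U$. A dot now denotes the derivative along the segment joining them. Put

$$
U=\|\dot u\|_a,\quad U_v=\|\dot u_v\|_a,\quad X=\|\dot s\|_a,\quad
\nu=\max_i\|u^i\|_\infty+\min(\sigma,\Gamma\sigma^2).
$$

Note that $\sigma^2\le\nu\le C\sigma$. From $\dot s_{t+1}=DT\dot s_t+(\dot u_t,0)$ we get

$$
X\le C(|\dot s_0|+U). \tag{13}
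$$

At each date $\dot G$ is bounded. We may therefore differentiate under a regular conditional distribution of $(\epsilon_{t+1},u^0_{t+1},u^1_{t+1})$.

**Lemma 3.** *Let $I_j=Q_j(\mathbb E^j-\tilde{\mathbb E})\dot u_{t+1}$. Let $J_j=(1-\gamma_t)(\mathbb E^j-\tilde{\mathbb E})\dot G_0$ for $j\in\mathcal E$, and $J_j=0$ otherwise. Then*

$$
\dot{\mathcal T}_t=\Pi\tilde{\mathbb E}\dot u_{t+1}-P^{-1}(I+J)+O(\kappa\sigma U+\kappa\nu X)a^t . \tag{14}
$$

*The vector $I$ vanishes in row 0 and in static rows. Moreover,*

$$
|I|\le C\upsilon Ua^t,\qquad |J|\le C\big(\lambda U_v+\alpha(U+X)\big)a^t, \tag{15}
$$

*where $\upsilon=\sigma$ if there are no unpriced rows and $\upsilon=\lambda$ otherwise.*

*Proof.* Differentiating the definition of $\mathcal R_t$ gives $\dot{\mathcal R}_j=\mathbb E^j\dot G_j+J_j$. Also,

$$
\dot G=P\dot u_t+Q\dot u_{t+1}+G_s\dot s_t+O(\kappa\sigma(1+\xi)U)a^t .
$$

Since $G_s(s,0,0,0)=0$, we have $G_s=O(\kappa\sigma(1+\xi))$. More precisely,

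$$
G_s=G_{s\epsilon}(s_t,0,0,0)\,\epsilon_{t+1}+O(\kappa\nu+\kappa\sigma^2\xi^2).
$$

Lemma 1 then gives $\mathbb E^jG_s=O(\kappa\nu)$. Therefore

$$
\dot{\mathcal R}=P\dot u_t+Q\tilde{\mathbb E}\dot u_{t+1}+I+J+O(\kappa\sigma U+\kappa\nu X)a^t .
$$

The derivative of $P(s_t)^{-1}$ is $O(\kappa X)a^t$, and $\mathcal R_t[G]=O(\nu)$ by (9) and Lemma 1. This proves (14).

The exponents that define $\mathbb E^j$ and $\tilde{\mathbb E}$ differ by $O(\sigma(1+\xi))$ in Euler rows and by $O(\lambda(1+\xi))$ in unpriced rows. Lemma 1 gives the bound on $I$. Finally,

$$
\dot G_0-P_0\dot u_t=\dot u_{v,t+1}+O\big(\kappa\sigma(1+\xi)(U+X)\big)a^t . \tag{16}
$$

The term $P_0\dot u_t$ is known at date $t$ and cancels from $J$. Lemma 1 gives the bound on $J$. ∎

Equations (14) and (15) imply

$$
\|\dot{\mathcal T}\|_a\le\big(ab+C(\upsilon+\alpha)\big)U+C\lambda U_v+C(\alpha+\kappa\nu)X . \tag{17}
$$

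The factor $\lambda$ in the middle term may be large, but it multiplies only the utility component.

### B.3 Proof of Theorem 1

**An invariant set.** Let

$$
K_1=\frac{C_1+1}{1-b},\qquad K=\frac{C_1(K_1+1)+1}{1-b},
$$

and take $c_0$ small. If $\lambda\le\sqrt{c_0}$, then (10) shows that $\mathcal T$ maps $\mathcal U$ into itself. Otherwise (4) gives $\iota<\sqrt{c_0}$, so there are no unpriced rows. Then (11) and (12) show that $\mathcal T$ maps $\{u\in\mathcal U:\|u_v\|_\infty\le K_1\sigma\}$ into itself. Both sets are complete under $\|\cdot\|_a$.

**Contraction on all of $\mathcal U$.** In the utility row of (14), each nonzero entry of $I+J$ is multiplied by some $d_j=O(\iota)$. Using (4), (8), (15), and $\lambda\kappa\sigma=\alpha$, we obtain

$$
\lambda\|\dot{\mathcal T}_v\|_a\le(ab+C\iota\lambda)\lambda U_v+C(\iota\lambda+\alpha)U+C\alpha X . \tag{18}
$$

Define $\|u\|_*=\|u\|_a+A\lambda\|u_v\|_a$. Add $A$ times (18) to (17), and substitute (13). Since $\upsilon\le\sigma+\iota\lambda$, the coefficient on $U$ is at most $ab+C(1+A)c_0$. The coefficient on $A\lambda U_v$ is at most $ab+C/A+Cc_0$.

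Choose $A$ large and then $c_0$ small, so that both coefficients are at most $q=(1+ab)/2<1$. Integrating along the segment gives

$$
\|\mathcal T_{s_0^1}(u^1)-\mathcal T_{s_0^0}(u^0)\|_*\le q\|u^1-u^0\|_*+C(\alpha+\kappa\nu)|s_0^1-s_0^0| . \tag{19}
$$

**The fixed point.** For a given initial state, (19) yields a fixed point in the invariant set and shows that it is the only one in $\mathcal U$. By (10) it satisfies $\|u\|_\infty\le C\Gamma\sigma^2$. For two such fixed points we therefore have $\kappa\nu\le C\alpha$, and (19) gives (5). ∎

## Appendix C. Proof of Theorem 2

### C.1 A Preliminary Lemma

**Lemma 4.** *Near a determinate steady state there is a smooth perfect foresight rule, and Assumption 1 holds with $a_0<1$.*

*Proof.* Put $u_t=z_t-Z_zz_{t-1}$ and $P=A_+Z_z+A_0$. Then

$$
A_+z_{t+1}+A_0z_t+A_-z_{t-1}=Pu_t+A_+u_{t+1}.
$$

On bounded sequences with $z_{-1}=0$, the maps $z\mapsto u$ and $u\mapsto(Pu_t+A_+u_{t+1})_t$ are both invertible. The implicit function theorem gives a locally unique bounded perfect foresight path, smooth in $s_0$. Define $Z(s_0)=z_0$. Local uniqueness gives $z_t=Z(s_t)$.

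At $\bar s$, the matrix $DT$ is block triangular with diagonal blocks $Z_z$ and $\Phi$, and $\Pi=-P^{-1}A_+$. Choose norms in which both are contractions. Take $S$ to be a small ball around $\bar s$, and then take $r$ and $S_\epsilon$ small. ∎

From now on, matrices are evaluated at $\bar s$. Vectors indexed by $\{0\}\cup\mathcal E$ are extended by zeros in the static rows. The matrix $N$ is stable, because $-QP^{-1}$ has the same eigenvalues as $\Pi$ and its static rows vanish.

### C.2 Proof of Part 1

Let the rows of $D$ be a basis for the span of the vectors $dN_E^k$. If $d=0$, then $D$ is empty. We can write $d=\hat dD$ and $DN_E=\Lambda_1D$. By (6), $D\ell=0$ and $DB_E=0$. With $\Xi=\operatorname{diag}(1,D)$,

$$
\Xi N=\Lambda\Xi,\qquad \Lambda=\begin{pmatrix}d_0&\hat d\\0&\Lambda_1\end{pmatrix}.
$$

Since $\Xi$ has full row rank, $\Lambda$ is stable. In particular $|d_0|<1$ and $\Lambda_1$ is stable. Choose norms in which $\Lambda$ and $\Lambda_1$ are contractions, and take $a>1$ with $a\max(b,\|\Lambda\|)<1$. Define $Wu=\Xi Qu=(u_v,\zeta)$, where $\zeta=DQ_Eu$.

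**Levels.** For $u\in\mathcal U$ we have $|s_t-\bar s|\le C\sigma$. Replacing the matrices in (9) by their steady state values thus costs $O(\sigma^2)$, and

$$
W\mathcal T(u)_t=\Lambda\big(\bar{\mathbb E}^0Y_0,\ \tilde{\mathbb E}\zeta_{t+1}\big)+O(\sigma^2).
$$

Consequently,

$$
\|\zeta(\mathcal Tu)\|_\infty\le\|\Lambda_1\|\,\|\zeta\|_\infty+C\sigma^2,
$$

$$
\|(\mathcal Tu)_v\|_\infty\le|d_0|\,\|u_v\|_\infty+C_1\sigma+C(\|\zeta\|_\infty+\sigma^2).
$$

Choose $K_1=(C_1+1)/(1-|d_0|)$, then $K$ as in Section B.3, and then $K_0=C/(1-\|\Lambda_1\|)$. Every fixed point in $\mathcal U$ lies in the convex set

$$
\mathcal U'=\{u\in\mathcal U:\|\zeta\|_\infty\le K_0\sigma^2\}.
$$

By these inequalities and (11), the subset of $\mathcal U'$ with $\|u_v\|_\infty\le K_1\sigma$ is invariant for small $\sigma$.

**Derivatives.** The shocks are bounded, so $G=O(\sigma)$. For $j\in\mathcal E$ and any bounded variable $V$,

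$$
(\mathbb E^j-\tilde{\mathbb E})V=\widetilde{\mathrm{Cov}}(G_j,V)+O(\sigma^2\|V\|_\infty).
$$

On $\mathcal U'$ we have $DG_E=DP_Eu_t+O(\sigma^2)$, and $DP_Eu_t$ is known at date $t$. Taking $V$ to be the left side of (16) gives

$$
|DJ_E|\le C\Gamma\sigma^2\big(U_v+\kappa\sigma(U+X)\big)a^t .
$$

Now multiply (14) by $W$. The matrices at $s_t$ differ from those at $\bar s$ by $O(\kappa\sigma)$. At $\bar s$ we have $W\Pi=\Lambda W$ and $-WP^{-1}J=\Lambda(0,DJ_E)$. With (15), this yields

$$
\|W\dot{\mathcal T}\|_a\le(a\|\Lambda\|+C\Gamma\sigma^2)\|W\dot u\|_a+C\sigma U+C\kappa\sigma X .
$$

Add $A\lambda$ times this inequality to (17), where now $\upsilon=\sigma$. Use $U_v\le C\|W\dot u\|_a$, $\lambda\sigma\le c_0$, and $\lambda\kappa\sigma=\alpha\le Lc_0$. For $A$ large and then $c_0$ small, we obtain (19) on $\mathcal U'$, with some $q<1$ and the norm $\|u\|_a+A\lambda\|Wu\|_a$. The last paragraph of Section B.3 completes the proof. ∎

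### C.3 Proof of Part 2

We build a stationary equilibrium of the limit economy $\sigma\to0$, show that it is indeterminate, and carry the indeterminacy to $\sigma>0$. In this section $\lambda=(\gamma-1)\sigma$.

**Step 1: the environment.** The economy starts in a risky regime with three outcomes. The shocks are $\sigma\hat\epsilon_i$, where

$$
\hat\epsilon_1=\chi,\qquad \hat\epsilon_2=\tau\chi,\qquad \hat\epsilon_3=-\tau\chi .
$$

Their probabilities are

$$
p_1=p,\qquad p_2=\tfrac12(1-p-p/\tau),\qquad p_3=\tfrac12(1-p+p/\tau).
$$

The vector $\chi$ and the numbers $0<\tau\le1/2$ and $0\le p\le\tau/2$ are chosen below. The shock has mean zero, and $p_2,p_3\ge1/8$. The risky regime continues after outcome 1. After the other outcomes the economy is riskless forever.

We look for equilibria with $u_t=0$ in the riskless regime and a deterministic gap $u_t=\sigma\hat u_t$ in the risky regime. Write $s_t=\bar s+\sigma\hat s_t$ and

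$$
\hat G^i=\sigma^{-1}G(\bar s+\sigma\hat s_t,\ \sigma\hat u_t,\ \sigma\hat\epsilon_i,\ \sigma1_{\{i=1\}}\hat u_{t+1}).
$$

After division by $\sigma$, row 0 of (2) is $-\lambda^{-1}\log\sum_ip_ie^{-\lambda\hat G_0^i}$. The Euler rows are $\sigma^{-1}\log\sum_iq_ie^{\sigma\hat G^i_j}$, with probabilities $q_i\propto p_ie^{-\lambda\hat G^i_0}$. These rows, the static rows, and the state equation all extend smoothly to $\sigma=0$. There they become

$$
P\hat u_t+\Psi(Q\hat u_{t+1})=0,\qquad \hat s_{t+1}=DT\,\hat s_t+(\hat u_t,\chi). \tag{20}
$$

With $Y^i=B\hat\epsilon_i+1_{\{i=1\}}y$ and $q_i\propto p_ie^{-\lambda Y_0^i}$, the function $\Psi$ is

$$
\Psi_0(y)=-\lambda^{-1}\log\sum_ip_ie^{-\lambda Y^i_0},\qquad \Psi_E(y)=\sum_iq_iY_E^i .
$$

**Step 2: the parameters.** For small $\eta$ and $\tau$, let $Y^\infty$ solve

$$
Y^\infty=B\chi+N\big(\tau B_0\chi,\ \eta Y_E^\infty+(1-\eta)\tau B_E\chi\big).
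$$

Define the rational function

$$
g(\eta,\tau)=d(\mathrm I-\eta N_E)^{-1}(Y^\infty_E-\tau B_E\chi).
$$

Since $B_0\neq0$, we can choose $\chi$ with $B_0\chi<0$. Since (6) fails, there are two cases.

- If some $dN_E^kB_E\neq0$, choose $\chi$ so that also $dN_E^kB_E\chi\ne0$. Then $g(\eta,0)=\sum_k(k+1)\eta^kdN_E^kB_E\chi$ is not identically zero.
- Otherwise some $dN_E^k\ell\ne0$, and $g=\tau B_0\chi\sum_k(k+1)\eta^kdN_E^k\ell$ is not identically zero.

Also, $Y^\infty\to B\chi$ as $(\eta,\tau)\to0$. We can therefore fix small positive $\eta$ and $\tau$ such that $\mathrm I-\eta N_E$ is invertible and

$$
g(\eta,\tau)\ne0,\qquad Y_0^\infty<\tau B_0\chi . \tag{21}
$$

**Step 3: a stationary solution with $q_1=\eta$.** For each $p\in[0,\tau/2]$, define $\omega$, $q_2$, and $q_3$ by

$$
q_i=p_ie^{\lambda(\omega-B_0\hat\epsilon_i)}\quad(i=2,3),\qquad q_2+q_3=1-\eta .
$$

Then define $Y$ by the linear system

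$$
Y=B\chi+N\big(\omega,\ \eta Y_E+(q_2-q_3)\tau B_E\chi\big).
$$

As $\lambda\to\infty$ we have $\omega\to\tau B_0\chi$, $q_3\to0$, and $Y\to Y^\infty$, uniformly in $p$. By (21), the positive continuous function $p\mapsto\eta e^{\lambda(Y_0-\omega)}$ tends uniformly to zero. For large $\lambda$ it therefore has a fixed point $p\in(0,\tau/2)$.

At this $p$, put $y^*=Y-B\chi$. Then $\Psi_0(y^*)=\omega$, the tilted probabilities are $(\eta,q_2,q_3)$, and $y^*=N\Psi(y^*)$. So the constant sequence $\hat u^*=-P^{-1}\Psi(y^*)$ solves the first equation in (20).

The limit of $\hat u^*$ as $\lambda\to\infty$ is linear in $\chi$, and (21) is unchanged by positive scaling of $\chi$. We may thus assume that $|\chi|\le1$ and that $|\hat u^*|<1$ for all large $\lambda$.

**Step 4: indeterminacy.** Let $\Delta=Y_E-\Psi_E(y^*)$. It tends to $(1-\eta)(Y_E^\infty-\tau B_E\chi)$ as $\lambda\to\infty$. The Jacobian of $\Psi$ at $y^*$ is

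$$
\Psi'=\eta\,\mathrm I-\lambda\eta\binom{0}{\Delta}\mathbf e_0^\top .
$$

A determinant is linear in its first column, so the Schur complement formula gives

$$
\det(\mathrm I-N\Psi')=\det(\mathrm I-\eta N)+\lambda\eta\,\det(\mathrm I-\eta N_E)\;d(\mathrm I-\eta N_E)^{-1}\Delta .
$$

By (21), this diverges as $\lambda\to\infty$. For large $\lambda$, therefore, 1 is not an eigenvalue of $N\Psi'$, and some eigenvalue $\rho$ has $|\rho|>1$. An eigenvector $y$ for $\rho$ has $y_0\ne0$, since otherwise $\eta Ny=\rho y$, and $N$ is stable.

The matrix $\Omega=-P^{-1}\Psi'Q$ has the same nonzero eigenvalues, and $Q$ carries its corresponding eigenvectors to those of $N\Psi'$. Hence $\Omega$ has an eigenvector $u^\rho$ for $\rho$ with $u_v^\rho=1$.

**Step 5: positive $\sigma$.** Fix such a $\lambda$. Choose $\vartheta\in(a_0,1)$ so that $1/\vartheta<|\rho|$ and no eigenvalue of $\Omega$ has modulus $1/\vartheta$. Let $\mathcal X$ be the space of sequences $y_t=y_\infty+O(\vartheta^t)$, with norm $|y_\infty|+\sup_t\vartheta^{-t}|y_t-y_\infty|$.

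Multiplication is continuous on $\mathcal X$, and composition with a smooth function is locally bounded. By Taylor's formula, such compositions are smooth maps of $\mathcal X$.

Consider the scaled equations of Step 1 for $(\hat u,\hat s)\in\mathcal X$, with prescribed values of $\hat s_0$ and $\hat u_{v,0}$. At $\sigma=0$, $\hat s_0=0$, and $\hat u_{v,0}=\hat u^*_v$, they have the solution from Step 3. The derivative of this system is onto and has a finite-dimensional kernel, for three reasons.

- The map $u\mapsto(u_t-\Omega u_{t+1})_t$ is onto $\mathcal X$. For the constant part, invert $\mathrm I-\Omega$. For the decaying part, solve forward on the spectral subspace with moduli below $1/\vartheta$, and from a zero initial value on the complementary subspace. An element of the kernel vanishes on the first subspace and is determined by its initial value on the second.
- The kernel contains $\operatorname{Re}(\rho^{-t}u^\rho)$, whose initial utility component is one. So $\hat u_{v,0}$ can be prescribed as well.
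- Given $\hat u$ and $\hat s_0$, the linearized state equation has a unique solution in $\mathcal X$ for every right side, because $\vartheta>a_0$.

The implicit function theorem now gives solutions that depend smoothly on $(\sigma,\hat s_0,\hat u_{v,0})$ near $(0,0,\hat u^*_v)$. They satisfy $\sup_t|\hat u_t|<1$. For small $\sigma>0$ they are equilibria with $\|u\|_\infty\le\sigma$.

Finally, given $k$, select

$$
\hat s_0=(s-\bar s)/\sigma,\qquad \hat u_{v,0}=\hat u_v^*+\big(k-DZ_v(\bar s)\big)\hat s_0 .
$$

Then $v_0=Z_v(s)+\sigma\hat u_{v,0}$ has derivative $k$ at $\bar s$. ∎

## References

Anderson, E. W., Hansen, L. P., Sargent, T. J., 2012. Small noise methods for risk-sensitive/robust economies. *Journal of Economic Dynamics and Control* 36, 468–500.

Bacchetta, P., Tille, C., van Wincoop, E., 2012. Self-fulfilling risk panics. *American Economic Review* 102, 3674–3700.

Backus, D., Ferriere, A., Zin, S., 2015. Risk and ambiguity in models of business cycles. *Journal of Monetary Economics* 69, 42–63.

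Bhandari, A., Borovička, J., Ho, P., 2016. Identifying ambiguity shocks in business cycle models using survey data. NBER Working Paper 22225.

Blanchard, O. J., Kahn, C. M., 1980. The solution of linear difference models under rational expectations. *Econometrica* 48, 1305–1311.

Borovička, J., Hansen, L. P., 2013. Robust preference expansions. Working paper.

Chen, A. Y., Palomino, F., 2026. An irrelevance theorem for risk aversion and time-varying risk. arXiv:2606.05554.

Jin, H., Judd, K. L., 2002. Perturbation methods for general dynamic stochastic models. Working paper.

Khorrami, P., Mendo, F., 2022. Fear and volatility at the zero lower bound. Working paper.

Lopez, P., Lopez-Salido, D., Vazquez-Grande, F., 2022. Accounting for risk in a linearized solution: How to approximate the risky steady state and around it. Federal Reserve Bank of Cleveland Working Paper 22-14.

Schmitt-Grohé, S., Uribe, M., 2004. Solving dynamic general equilibrium models using a second-order approximation to the policy function. *Journal of Economic Dynamics and Control* 28, 755–775.

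Tallarini, T. D., 2000. Risk-sensitive real business cycles. *Journal of Monetary Economics* 45, 507–532.

van Binsbergen, J. H., Fernández-Villaverde, J., Koijen, R. S. J., Rubio-Ramírez, J., 2012. The term structure of interest rates in a DSGE model with recursive preferences. *Journal of Monetary Economics* 59, 634–648.

Woodford, M., 1986. Stationary sunspot equilibria: The case of small fluctuations around a deterministic steady state. Working paper.
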